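# Determinant versus Permanent: which generalizations are easy?

Claude

*Autonomous unpublished manuscript*

### The algebraic complexity of every class function

**Abstract.** A class function $f$ on $S_n$ defines the polynomial $\mathrm{imm}_f=\sum_\pi f(\pi)\prod_i x_{i,\pi(i)}$. The determinant, the permanent, the fermionants, the immanants and all their linear combinations have this form. We classify these polynomials over every field of characteristic other than two. Their complexity is governed by one parameter, the cycle degree $d(f)$. The polynomial $\mathrm{imm}_f$ has circuits of size $n^{d(f)+O(1)}$, and the permanent of order $\Omega(d(f)^{1/6})$ is one of its projections. A family is therefore in VP if its cycle degree is bounded, and VNP-hard if its cycle degree is at least $n^\epsilon$. If the cycle degree tends to infinity at any rate, the family is outside VP unless the $k$-matching polynomials are fixed-parameter tractable.

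## 1 Introduction

Valiant's conjecture $\mathrm{VP}\ne\mathrm{VNP}$ says that the permanent, unlike the determinant, has no arithmetic circuits of polynomial size [Val79a]. De Rugy-Altherre [dRA13] proposed to locate the difference by placing both polynomials in a larger family and classifying every member of that family.

Two such families have received most of the attention. The fermionant gives a permutation with $c$ cycles the weight $(-k)^c$. It is hard for $k\notin\{0,1\}$ [MM13, dRA13]. The immanant of a Young diagram $Y$ uses the irreducible character $\chi_Y$ as its weight. Partial results on immanants [Har85, Bur00, BB03, MM13, dRA13] led to the dichotomy of Curticapean [Cur21]: the complexity depends on the number $b(Y)$ of boxes outside the first column. This dichotomy has since been proved for symmetric circuits [DPS26], and completeness under projections has been shown for two shapes [DWG26].

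Here we treat all such generalizations at once. We consider every polynomial that is linear in each row, linear in each column, and unchanged when rows and columns are renamed by the same permutation. These are exactly the polynomials $\mathrm{imm}_f$ with $f$ a class function. To our knowledge, no classification of them was known.

In characteristic zero each $\mathrm{imm}_f$ is a linear combination of immanants, but Curticapean's theorem does not decide its complexity, because hard immanants can cancel. For instance,
$$\sum_Y \chi_Y(1)\,\mathrm{imm}_{\chi_Y}=n!\,x_{1,1}\cdots x_{n,n}.$$
Every immanant occurs on the left, including the permanent, and the sum is trivial to compute. A different parameter is needed.

Write $f$ as the sign times a polynomial in the numbers $c_2,c_3,\dots$ of cycles of length $2,3,\dots$, with coefficients that may depend arbitrarily on the number of fixed points. Give $c_i$ degree $i$. The *cycle degree* $d(f)$ is the smallest possible degree of this polynomial. We prove the following classification.

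| Cycle degree of $f_n$ | Complexity of $(\mathrm{imm}_{f_n})$ |
|---|---|
| bounded | in VP |
| unbounded in the limit, but $n^{o(1)}$ | neither in VP nor VNP-hard, under the hypotheses of Corollary 2 |
| at least $n^\epsilon$ | VNP-hard under p-projections |

The reductions behind this table are unconditional. For irreducible characters, $d(\chi_Y)$ is polynomially related to $b(Y)$, so the algebraic dichotomy for immanants is a special case. We also obtain an unconditional classification for circuits of constant depth.

The proof uses no representation theory. The determinant is indifferent to splitting one cycle into two, once the sign is accounted for. We show that a function of large cycle degree must notice either one split into two long cycles or many short splits at the same time. For each case we build a graph whose cycle covers add up to exactly that test multiplied by a permanent. Nothing else about $f$ needs to be known.

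Gadgets that cancel unwanted cycle covers go back to Valiant [Val79a, Val79b], and [dRA13] adapted them to keep track of cycles. The cancellation used in Lemmas 2 and 4 is adapted from the edge gadget of [Cur21], where the split of a 4-cycle already plays a central role. The reduction from $k$-matchings for slowly growing parameters also follows the strategy of [Cur21]. The upper bound is in the spirit of Hartmann's algorithm [Har85].

## 2 Definitions

We refer to [Bur00] for Valiant's model. Throughout, $\mathbb F$ is a field of characteristic other than 2, and $L(g)$ is the size of a smallest circuit for $g$ over $\mathbb F$. A *projection* of $g$ is obtained by substituting variables or constants for its variables. *VNP-hard* always means hard under p-projections. We use four standard facts:

- The permanent is VNP-complete.
- A p-family whose coefficients are integers computable in polynomial time is in VNP (Valiant's criterion).
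- The determinant is in VP.
- Extracting the coefficient of $\lambda^j$, for a variable $\lambda$, multiplies circuit size by $O((j+1)^2)$.

Let $c_i(\pi)$ be the number of cycles of length $i$ in $\pi$. A *type* $\sigma$ is a multiset of integers $\ge2$, possibly empty. We write $|\sigma|$ for its sum and $c_i(\sigma)$ for the multiplicity of $i$. Put
$$B_\sigma(\pi)=\prod_{i\ge2}\binom{c_i(\pi)}{c_i(\sigma)} .$$
This counts the ways to select cycles of $\pi$ whose lengths form $\sigma$.

**Definition.** The *cycle degree* $d(f)$ of a class function $f:S_n\to\mathbb F$ is the least $d$ for which there are functions $a_\sigma:\{0,\dots,n\}\to\mathbb F$ with
$$f(\pi)=\operatorname{sgn}(\pi)\sum_{|\sigma|\le d}a_\sigma(c_1(\pi))\,B_\sigma(\pi)\qquad\text{for all }\pi\in S_n .$$

In characteristic zero this agrees with the description in the introduction.

**Linear forms.** Let $R=\mathbb F[p_2,p_3,\dots]$, graded by $\deg p_i=i$. Its part $R_m$ of degree $m$ has as a basis the monomials $p_\sigma=\prod_{i\in\sigma}p_i$ with $|\sigma|=m$. We view $B_\sigma$ as the linear form on $R$ given by $B_\sigma(p_\tau)=\prod_i\binom{c_i(\tau)}{c_i(\sigma)}$. It has three properties.

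- **(B1)** $B_\sigma(p_\sigma)=1$, and $B_\sigma(p_\tau)=0$ unless $\sigma\subseteq\tau$.
- **(B2)** $B_\sigma(p_iQ)=B_\sigma(Q)$ if $i\notin\sigma$.
- **(B3)** $B_\sigma(Q)$ is the coefficient of $\prod_{i\in\sigma}(p_i-1)$ when $Q$ is expanded in the variables $p_i-1$.

For a linear form $\varphi$ on $R_m$, let $d(\varphi)$ be the least $d$ such that $\varphi$ is a combination of the $B_\sigma$ with $|\sigma|\le d$. By (B1), $d(\varphi)\le m$.

A class function $f$ gives a form $\varphi_m$ on $R_m$ for each $m\le n$. We set $\varphi_m(p_\sigma)=\operatorname{sgn}(\pi)f(\pi)$, where $\pi$ has $n-m$ fixed points and other cycle lengths $\sigma$. Then $d(f)=\max_m d(\varphi_m)$.

We say that $\varphi$ *detects* a homogeneous element $W\in R$ if $\varphi(Wp_\sigma)\neq0$ for some $\sigma$ with $\deg W+|\sigma|=m$. The elements that matter are the *splits*
$$q_{a,b}=p_ap_b-p_{a+b}\qquad(a,b\ge2).$$
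The expansion of $q_{a,b}$ in the variables $p_i-1$ has no constant term and involves only the indices $a$, $b$ and $a+b$. So (B3) gives:
$$\text{if }\varphi\text{ detects }q_{a,b}^{\,r},\text{ then }d(\varphi)\ge r\min(a,b).\tag{1}$$

**Graphs.** Graphs are directed, weighted and without loops, and edges have weight 1 unless stated otherwise. To *join* $U$ to $V$ is to add all edges from $U$ to $V$. The weight $\omega(\pi)$ of a cycle cover $\pi$ is the product of its edge weights. Define
$$Z(G)=\sum_{\pi}\omega(\pi)\prod_{C\text{ cycle of }\pi}(-p_{|C|}),$$
where $\pi$ ranges over the cycle covers of $G$. The empty graph has $Z=1$, and $Z$ is multiplicative on disjoint unions. If $G$ has $m\le n$ vertices and weighted adjacency matrix $A_G$, then
$$\mathrm{imm}_f(A_G\oplus I_{n-m})=(-1)^m\varphi_m(Z(G)).\tag{2}$$
Here $\varphi_m$ is extended linearly over the polynomials in the edge variables.

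## 3 Large cycle degree

**Theorem 1.** *Let $f$ be a class function on $S_n$, with $n\ge2$.*

1. *$L(\mathrm{imm}_f)\le n^{d(f)+O(1)}$.*
2. *If $d(f)\ge192k^6$, then $\mathrm{per}_k$ is a projection of $\mathrm{imm}_f$. Moreover, $\mathrm{imm}_f(A)=\gamma\,\mathrm{per}_k$ for some constant $\gamma\neq0$ and some matrix $A$ whose entries are $0$, $\pm1$ or variables.*

The first lemma is an approximate converse of (1). For $\ell\ge3$ let
$$\mathcal W_\ell=\{q_{2,b}:2\le b<2\ell\}\cup\{q_{3,3}+q_{2,4}\}.$$

**Lemma 1.** *Let $\ell\ge3$ and $r\ge1$, and let $\varphi$ be a linear form on $R_m$ with $d(\varphi)\ge6r\ell^2$. Then $\varphi$ detects $q_{a,b}$ for some $a,b\ge\ell$, or it detects $W^r$ for some $W\in\mathcal W_\ell$.*

*Proof.* Call an integer *long* if it is at least $\ell$, and *short* otherwise. Let $I$ be the ideal generated by all splits, and let $J$ be the ideal generated by the $q_{a,b}$ with $a$ and $b$ long.

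*Generators.* We claim that $I=J+(\mathcal W_\ell)$. The right side contains $q_{3,3}$. It also contains every $q_{2,b}$, since for $b\ge2\ell$
$$q_{2,b}=p_{b-\ell}\,q_{2,\ell}-p_2\,q_{\ell,b-\ell}+q_{\ell+2,b-\ell}.$$
Modulo the $q_{2,b}$ we have $p_{2j}\equiv p_2^j$ and $p_{2j+3}\equiv p_2^jp_3$. Hence $q_{a,b}\equiv0$ if $a$ or $b$ is even, and otherwise $q_{a,b}$ is congruent to a multiple of $q_{3,3}$. This proves the claim.

Suppose that the conclusion fails, and put $t=2\ell r$. The set $\mathcal W_\ell$ has fewer than $2\ell$ elements, so a product of $t$ of them is divisible by some $W^r$. Thus $\varphi$ vanishes on the degree-$m$ part of the ideal $K=I^t+J$. Also $m\ge d(\varphi)\ge3t\ell$.

*A spanning set.* Let $\Sigma$ be the set of types with fewer than $t$ parts, all of them short. We show that the monomials $p_\sigma p_{m-|\sigma|}$ with $\sigma\in\Sigma$ span $R_m$ modulo $K$. Take a monomial $p_\rho\in R_m$, and argue by induction on its number $s$ of short parts.

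Suppose that $\rho$ contains $t$ disjoint pairs $(a_i,b_i)$ with every $a_i$ short. Multiply $\prod_iq_{a_i,b_i}$ by the remaining factors of $p_\rho$. The result lies in $I^t$, and it equals $p_\rho$ plus a combination of monomials with fewer short parts. The induction hypothesis then applies.

If $s\ge2t$, such pairs exist. If $s<2t$, the long parts of $\rho$ sum to at least $m-2t\ell\ge t\ell$. Modulo $J$, they can be replaced by any other long parts with the same sum. When $s\ge t$, replace them by $t$ long parts and pair each with a short part. When $s<t$, replace them by a single part, which gives a monomial of the required form.

*Interpolation.* For $\sigma\in\Sigma$, the form $B_\sigma$ vanishes on $J$ by (B2). It vanishes on $I^t$ by (B3), because the elements of $I$ vanish when all $p_i=1$. By (B1) and (B2), the matrix
$$\big(B_\sigma(p_\tau p_{m-|\tau|})\big)_{\sigma,\tau\in\Sigma}$$
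is unitriangular with respect to inclusion. So some combination of these $B_\sigma$ agrees with $\varphi$ on the spanning set. Both vanish on $K\cap R_m$, so they are equal. This gives $d(\varphi)<t\ell$, a contradiction. ∎

The next two lemmas give a graph for each outcome. A single long split can be used by many gadgets in turn.

**Lemma 2.** *If $a,b>2k^2+k$, there is a graph $G$ with $Z(G)=2^{k^2+2k}\,q_{a,b}\,\mathrm{per}_k$.*

*Proof.* Take vertices $u_1,\dots,u_k,v_1,\dots,v_k$, called terminals. For each $(i,j)\in[k]^2$ build a *box* with two entrances $y,y'$ and two exits $z,z'$. Its edges are:

- two *direct* edges, $y\to z$ of weight $1$ and $y'\to z'$ of weight $-1$;
- edges from $y$ and $y'$ to $u_i$, both of weight $x_{i,j}$;
- edges from $y$ and $y'$ to $v_j$;
- edges from $u_i$ and $v_j$ to both $z$ and $z'$.

Order the boxes, and join the exits of each box to the entrances of the next. Add two directed paths, with $a-2k^2-k$ and $b-2k^2-k$ vertices. Join their last vertices to the entrances of the first box. Join the exits of the last box to their first vertices.

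In any one box, exchanging $y$ with $y'$ and $z$ with $z'$ is an automorphism of the unweighted graph. It changes the signs of the two direct edges and no other weight. Apply it to the first box in which a cycle cover uses exactly one direct edge. This is an involution that preserves cycle lengths and reverses the sign. All covers having such a box therefore cancel.

In a remaining cover, each box is of one of two kinds. A *passive* box uses both direct edges and has weight $-1$. An *active* box leads from its entrances through both $u_i$ and $v_j$ to its exits. It can do so in four ways, each of weight $x_{i,j}$. Every terminal is covered once, so the active boxes form a permutation of $[k]$.

Fix this permutation. Two strands run through all the boxes in order, and each contains exactly $2k^2+k$ vertices. There are two choices at each of the $k^2$ junctions leading into a box. At the final junction, one choice closes two cycles of lengths $a$ and $b$, and the other closes one cycle of length $a+b$. Together they contribute $q_{a,b}$. The number $k^2-k$ of passive boxes is even, and the formula follows. ∎

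A short split leaves room for only one gadget, and that gadget must produce the same cycle lengths in every state. For vertices $y,o$ of a graph $H$, put
$$\Pi(y,o)=\sum_P\omega(P)\,\theta^{|P|}Z(H-P)\in R[\theta].$$
Here $P$ ranges over the simple paths from $y$ to $o$, and $|P|$ counts vertices.

A *cell* is a graph $H$ with two vertices $o_1,o_2$ and two vectors $\beta^1,\beta^2\in\{0,\pm1\}^{V(H)}$ such that, for some $S\in R[\theta]$,
$$Z(H)=0,\qquad\sum_y\beta^i_y\,\Pi(y,o_j)=\begin{cases}S&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}\tag{3}$$
So a cell must be traversed, and it has two channels that do not mix.

Let $S^{(h)}\in R$ be obtained from $S$ by replacing each $\theta^j$ with $-p_{j+h}$. Appendix A gives two cells, with edge weights $\pm1$:

- a cell on three vertices with $S^{(b-1)}=-q_{2,b}$ for every $b\ge2$;
- a cell on five vertices with $S^{(1)}=2(q_{3,3}+q_{2,4})$.

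**Lemma 3.** *For every cell and every $h\ge1$, there is a graph $G$ with $Z(G)=(S^{(h)})^{k^2+k}\,\mathrm{per}_k$.*

*Proof.* For $i,j\in[k]$, take copies $H_i$ and $H_{i,j}$ of the cell, and terminals $t_{i,j}$ and $v_j$. Each terminal is now a directed path with $h$ vertices.

To *attach* a terminal to channel $e$ of a cell with weight $x$, add an edge of weight $x$ from $o_e$ to the first vertex of the terminal. Also add an edge of weight $\beta^e_y$ from the last vertex of the terminal to each vertex $y$ of the cell. Make the following attachments:

- $t_{i,j}$ to channel 1 of $H_i$, with weight $x_{i,j}$;
- $t_{i,j}$ to channel 1 of $H_{i,j}$, with weight 1;
- $v_j$ to channel 2 of $H_{i,j}$, with weight 1.

A cycle cover enters each cell as often as it leaves it. Group the covers by the set of cells they do not enter. If this set is nonempty, the sum over the group is a multiple of $Z(H)=0$. Each terminal is entered exactly once, from a cell, and there are as many terminals as cells. So the remaining covers enter and leave every cell exactly once.

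For each cell, fix the terminal from which it is entered and the terminal to which it leaves. The sum over the corresponding covers is computed as follows. Multiply the attachment weights and the sums in (3), using a separate variable $\theta$ for each cell. Then apply the $R$-linear map that turns the path lengths into the factors $-p_{|C|}$ of the cycles through the terminals. By (3), the result is zero unless every cell is entered and left through the same channel.

It follows that $H_{i,j}$ is entered from the terminal to which it leaves. The same holds for $H_i$. Indeed, suppose $H_i$ leaves to $t_{i,j}$. Then $t_{i,j}$ cannot lead into $H_{i,j}$, since $H_{i,j}$ would then leave to $t_{i,j}$ as well. So it leads back into $H_i$.

Each cell therefore closes up with one terminal, and contributes $S^{(h)}$ times the weight of that attachment. If $H_i$ takes $t_{i,\pi(i)}$, then $H_{i,\pi(i)}$ takes $v_{\pi(i)}$, and every other $H_{i,j}$ takes $t_{i,j}$. Each terminal is used once exactly when $\pi$ is a permutation. ∎

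*Proof of Theorem 1.* For the first part, put $d=d(f)$, and let $X_\lambda$ be the generic matrix with its diagonal multiplied by $\lambda$. For a permutation $\kappa$ with set of moved points $V_\kappa$, put
$$T_\kappa=\operatorname{sgn}(\kappa)\prod_{i\in V_\kappa}x_{i,\kappa(i)}\cdot\det\big(X_\lambda\text{ without the rows and columns in }V_\kappa\big).$$
The sum of $T_\kappa$ over the $\kappa$ whose nontrivial cycles have type $\sigma$ is
$$\sum_\pi\operatorname{sgn}(\pi)B_\sigma(\pi)\lambda^{c_1(\pi)}\prod_ix_{i,\pi(i)}.$$
So $\mathrm{imm}_f$ is a linear combination of the coefficients in $\lambda$ of the $T_\kappa$ with $|V_\kappa|\le d$. There are at most $2n^d$ such $\kappa$, which proves the bound.

For the second part, choose $m$ with $d(\varphi_m)=d(f)$. Take $r=k^2+k$ and $\ell=2k^2+k+1$, so that $6r\ell^2\le192k^6$. By Lemmas 1, 2 and 3, there are a graph $G$, a homogeneous $Q\in R$ and a type $\sigma$ such that
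$$Z(G)=\pm2^e\,Q\,\mathrm{per}_k\quad\text{for some }e\geq0,\qquad\varphi_m(Qp_\sigma)\ne0.$$
Add to $G$ disjoint cycles with lengths $\sigma$. Equation (2) then gives the matrix $A$.

In both constructions some row of $A$ contains only constants. Dividing that row by $\gamma$ shows that $\mathrm{per}_k$ itself is a projection. ∎

The permanent of $0/1$ matrices is #P-hard [Val79b]. Taking $A$ and $\gamma$ as advice gives a counting version.

**Corollary 1.** *Let $f_n$ be integer-valued class functions with values of polynomial bit length, and suppose that $d(f_n)\ge n^\epsilon$ over $\mathbb Q$ for some $\epsilon>0$ and all large $n$. Then evaluating $\mathrm{imm}_{f_n}$ on matrices over $\{-1,0,1\}$ is #P-hard under nonuniform polynomial-time reductions.*

## 4 Small cycle degree

Theorem 1 says little when $d(f)$ grows like $\log n$, since the permanent it finds is then small. In this range we use the $k$-matching polynomial
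$$\mathrm{Match}_{N,k}=\sum_M\prod_{(i,j)\in M}x_{i,j},$$
where $M$ ranges over the matchings with $k$ edges in $K_{N,N}$.

**Theorem 2.** *There is a constant $c\ge2$ with the following property. Let $N\ge\max(k,2)$ and $n\ge N^c$, and let $f$ be a class function on $S_n$ with $d(f)\ge432k^3$. Then a nonzero multiple of $\mathrm{Match}_{N,k}$ is the coefficient of a power of $\lambda$ in a projection of $\mathrm{imm}_f$. In particular,*
$$L(\mathrm{Match}_{N,k})=O\big(n^2L(\mathrm{imm}_f)\big).$$

Given a set $O$ of *optional* vertices of a graph $G$, put
$$Z^O(G)=\sum_{U\subseteq O}Z(G-U),$$
and let $Z^O_m(G)$ be its part of degree $m$ in $R$. We first prove hardness assuming that optional vertices are available, and then show how to simulate them.

**Lemma 4.** *Let $\varphi$ be a linear form on $R_m$ with $d(\varphi)\ge432k^3$, and let $N\ge k$. There is a graph $G$, with at most $13kN^2$ optional vertices and at most $m$ other vertices, such that $\varphi(Z_m^O(G))$ is a nonzero multiple of $\mathrm{Match}_{N,k}$.*

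*Proof.* A *twin pair* consists of two nonadjacent optional vertices with the same in-neighbours and the same out-neighbours. Their incoming weights agree. The outgoing edges have weight $1$ for the first twin and $-1$ for the second.

Consider a term of $Z^O$ in which some pair has exactly one twin present. Take the first such pair and replace that twin by the other. This reverses the sign and keeps the cycle lengths. So we may assume that every pair is either present as a whole or absent.

Apply Lemma 1 with $r=2k$ and $\ell=5k+1$. Every term in the binomial expansion of $(q_{3,3}+q_{2,4})^{2k}$ is divisible by $q_{3,3}^k$ or by $q_{2,4}^k$. We are therefore in one of the two cases below. Both use optional vertices $u_1,\dots,u_N,v_1,\dots,v_N$.

*Case 1: $\varphi$ detects $q_{a,b}^k$ with $a+b\le10k+3$.* For each $(i,j)\in[N]^2$ take a twin pair. Connect the pair to $u_i$ by one path with $a-2$ new optional inner vertices. This means that both twins have an edge to the first inner vertex, or to $u_i$ itself if $a=2$. Connect the pair to $v_j$ in the same way, with $b-2$ inner vertices. Join $u_i$ to the pair with weight $x_{i,j}$, and join $v_j$ to the pair.

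A present pair must use both paths, and must be entered from both $u_i$ and $v_j$. These vertices form a closed unit, whose four covers contribute $-2x_{i,j}q_{a,b}$. No vertex outside such units can be present. Hence
$$Z^O=\sum_{s\ge0}(-2q_{a,b})^s\,\mathrm{Match}_{N,s}.$$

*Case 2: $\varphi$ detects $q_{a,b}$ with $a,b>5k$.* Build $k$ stages, each with one box for every $(i,j)\in[N]^2$. A box has five layers
$$T_1,\quad\{u_i,w\},\quad T_2,\quad\{v_j,w'\},\quad T_3.$$
Here $T_1,T_2,T_3$ are twin pairs and $w,w'$ are optional vertices, all private to the box. Join each layer to the next, giving the edges that leave $w$ the weight $x_{i,j}$. Join the layer $T_3$ of box $(i,j)$ to the layer $T_1$ of every box $(i',j')$ of the next stage with $i<i'$.

Add two non-optional paths, with $a-5k$ and $b-5k$ vertices. Join their last vertices to every $T_1$ of the first stage. Join every $T_3$ of the last stage to their first vertices.

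If $T_1$ is present, it must use both $u_i$ and $w$. Then $w$ forces $T_2$ to be present, and $T_2$ must be entered from both $u_i$ and $w$. Conversely, the presence of $T_2$ forces that of $w$, and hence that of $T_1$. The same reasoning applies to $T_2$ and $T_3$. So a box is either absent or traversed completely by two strands.

The two paths send exactly two strands into the first stage. Thus each stage has exactly one present box, and these boxes list a $k$-matching in increasing order of $i$. Each strand meets $5k$ vertices in the boxes. Each box contributes $-x_{i,j}$, with two choices at each of the five junctions leading into its layers. The final junction gives $q_{a,b}$. Hence
$$Z^O=(-32)^k\,q_{a,b}\,\mathrm{Match}_{N,k}.$$

In each case, add non-optional cycles whose lengths form a type $\sigma$ witnessing the detection. Taking the part of degree $m$ and applying $\varphi$ gives a nonzero multiple of $\mathrm{Match}_{N,k}$. The two constructions have at most $2N+(10k+1)N^2$ and $2N+8kN^2$ optional vertices respectively. ∎

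**Lemma 5.** *Let $f$ be a class function on $S_n$ and let $m\le n$. Suppose that $\varphi_m$ is the restriction of $\Phi=\sum_{|\sigma|\le d}a_\sigma B_\sigma$, with $d\ge1$. Let $G$ be a graph on $g$ vertices, with a set $O$ of optional vertices. Up to sign, each of the following is the coefficient of a power of $\lambda$ in a projection of $\mathrm{imm}_f$:*

1. *$\varphi_m(Z^O_m(G))$, provided that $m\le g\le n$;*
2. *$\Phi(Z^O_{m'}(G))$ for any $m'\le g$, provided that $(d+2)g+d+1\le m$.*

*Proof.* For the first statement, put $\lambda$ in the diagonal positions of $A_G$ indexed by $O$, and append $I_{n-g}$. The coefficient of $\lambda^{g-m}$ collects the permutations that move exactly $m$ points. By (2), it equals $(-1)^m\varphi_m(Z^O_m(G))$.

For the second, give each $v\in O$ a private cycle $w_0\to\dots\to w_d\to w_0$. Add an edge $v\to w_0$ of weight $\lambda$ and an edge $w_d\to v$. A cycle cover either uses the private cycle, or inserts $v$ into it at the cost of a factor $\lambda$.

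Add one more disjoint cycle so that the new graph $G'$ has exactly $m$ vertices. By hypothesis this cycle has length greater than $d$. By (B2), $\Phi$ ignores all cycles longer than $d$. Therefore
$$\varphi_m(Z(G'))=(-1)^{|O|+1}\sum_{U\subseteq O}\lambda^{|U|}\,\Phi(Z(G-U)).$$
Apply (2) and take the coefficient of $\lambda^{g-m'}$. ∎

*Proof of Theorem 2.* By Valiant's criterion, the family $\sum_ky_k\mathrm{Match}_{N,k}$ is in VNP. So there is an integer $c_0$ such that every $\mathrm{Match}_{N,k}$ with $N\ge2$ is a projection of the permanent of order $N^{c_0}$.

Put $d=d(f)$. If $d\ge192N^{6c_0}$, Theorem 1 finishes the proof. Assume otherwise, and choose $m$ with $d(\varphi_m)=d$.

If $m\le n/2$, apply Lemma 4 to $\varphi_m$. The resulting graph has at most $n/2+13N^3$ vertices, which is at most $n$ when $c$ is large enough. Lemma 5(1) applies.

If $m>n/2$, write $\varphi_m$ as the restriction of $\Phi=\sum_{|\sigma|\le d}a_\sigma B_\sigma$. Some $a_\sigma$ with $|\sigma|=d$ is nonzero. Put $m'=2d+1$. The forms $B_\sigma$ with $|\sigma|\le d$ are linearly independent on $R_{m'}$, since their values on the monomials $p_\tau p_{m'-|\tau|}$ with $|\tau|\le d$ form a unitriangular matrix. So the restriction $\varphi'$ of $\Phi$ to $R_{m'}$ still has $d(\varphi')=d$.

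Apply Lemma 4 to $\varphi'$. Both $d$ and the size of the resulting graph are bounded by fixed powers of $N$. So Lemma 5(2) applies when $c$ is large enough. ∎

We can now state the classification. The *matching hypothesis* says that there are no function $g$ and constant $a$ such that $L(\mathrm{Match}_{N,k})\le g(k)N^a$ for all $N$ and $k$. In characteristic zero, hardness of this family is the way the conjecture $\mathrm{VFPT}\neq\mathrm{VW}[1]$ of [BE19] is used in [Cur21].

**Corollary 2.** *For each $n$, let $f_n$ be a class function on $S_n$.*

1. *If $d(f_n)$ is bounded, then $(\mathrm{imm}_{f_n})$ is in VP.*
2. *If $d(f_n)\ge n^\epsilon$ for some $\epsilon>0$ and all large $n$, then $(\mathrm{imm}_{f_n})$ is VNP-hard.*
3. *If $d(f_n)\to\infty$, then $(\mathrm{imm}_{f_n})$ is not in VP, assuming the matching hypothesis.*
4. *If $d(f_n)\le n^{o(1)}$, then $(\mathrm{imm}_{f_n})$ is not VNP-hard, unless the permanent has circuits of size $2^{n^{o(1)}}$.*

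*Proof.* Parts 1, 2 and 4 follow from Theorem 1. For part 3, suppose that $L(\mathrm{imm}_{f_n})=O(n^a)$. For fixed $k$ and all large $N$, Theorem 2 with $n=N^c$ gives $L(\mathrm{Match}_{N,k})=O(N^{c(a+2)})$. The finitely many remaining values of $N$ are absorbed into $g(k)$. ∎

In part 2 the family is VNP-complete whenever it lies in VNP, for example under Valiant's criterion.

For circuits of constant depth no hypothesis is needed. The determinant is already hard in this model, so the boundary lies elsewhere. The proof is in Appendix B.

**Theorem 3.** *In characteristic zero, $(\mathrm{imm}_{f_n})$ has unbounded fan-in circuits of constant depth and polynomial size if and only if there is a constant $s$ such that every $f_n$ vanishes on all permutations that move more than $s$ points.*

## 5 Fermionants, immanants and other weights

The cycle degree is usually easy to estimate from (1). Let $c(\pi)$ be the total number of cycles of $\pi$.

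**Proposition 1.**

1. *Let $f(\pi)=\operatorname{sgn}(\pi)\,g(c(\pi))$, and let $j$ be the least index with $g(j)\ne g(j+1)$. If $s=n-j\ge3$, then $s/2\le d(f)\le2s$.*
2. *Let $f(\pi)=\operatorname{sgn}(\pi)\prod_iw_i^{c_i(\pi)}$ for a fixed sequence $(w_i)$ with $w_1\neq0$. If there is an $\eta$ with $w_i=\eta^i$ for all $i\ge2$, then $d(f)=0$. Otherwise $d(f)=\Omega(n)$.*
3. *In characteristic zero, $\sqrt{b(Y)}-3\le d(\chi_Y)\le b(Y)$.*

*Proof.* For part 1, take $a=\lfloor(s+1)/2\rfloor$ and $b=s+1-a$. Then $\varphi_{s+1}(q_{a,b})=g(j+1)-g(j)\ne0$, and (1) gives the lower bound. The function $f-g(1)\operatorname{sgn}$ vanishes on permutations that move more than $2s$ points. This gives the upper bound.

For part 2, the first statement is clear. If $w_aw_b=w_{a+b}$ for all $a,b\ge2$, then $w_i=\eta^i$ for all $i\geq 2$, where $\eta=w_3/w_2$ if $w_2\ne0$ and $\eta=0$ otherwise. So in the remaining case $w_aw_b\neq w_{a+b}$ for some fixed $a,b$. With $r=\lfloor n/(a+b)\rfloor$, the form $\varphi_{r(a+b)}$ detects $q_{a,b}^r$, and (1) applies.

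For part 3, let $Y'$ be the conjugate diagram. Then $\operatorname{sgn}\cdot\chi_Y=\chi_{Y'}$, and $Y'$ has $b(Y)$ boxes below its first row. The character $\chi_{Y'}$ is a polynomial in $c_1,c_2,\dots$ of weighted degree at most $b(Y)$ [Mac95, I.7, Example 14]. This gives the upper bound.

For the lower bound put $d=d(\chi_Y)$. By the Murnaghan–Nakayama rule, each $p_i$ acts on $Y'$ by removing rim hooks of size $i$, with signs. If a split sends $Y'$ to a nonzero combination of diagrams, then some $\varphi_m$ detects it.

Let $a$ and $a'$ be the hook lengths of the boxes $(1,1)$ and $(2,2)$ of $Y'$, with $a'=0$ if the second box is absent. Suppose that $a'\ge2$. Rim hooks of sizes $a$ and then $a'$ can be removed in exactly one way, and no rim hook has size $a+a'$. So $q_{a,a'}$ is detected, and $a'\le d$. In all cases $a'\le d+1$.

Now put $t=d+2$, and suppose that the first column of $Y'$ exceeds the second by at least $2t$ boxes. Consider the diagram obtained by deleting the $2t$ lowest boxes of the first column. It has coefficient $1$ under $p_t^2$ and $-1$ under $p_{2t}$. So $q_{t,t}$ is detected, which contradicts (1).

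The second column has at most $d+2$ boxes, so the first has at most $3d+5$. At most $(d+1)^2$ boxes lie outside the first row and column. Hence $b(Y)\le3d+4+(d+1)^2\le(d+3)^2$. ∎

Part 3 shows that Corollary 2 contains the algebraic dichotomy for immanants.

Part 1 classifies every weight that depends only on the number of cycles. It covers the Hamiltonian cycle polynomial and the fermionant with any parameter outside $\{0,1\}$, even one that varies with $n$. It also shows that the derivative of the fermionant at the determinant, with weight $\operatorname{sgn}(\pi)c(\pi)$, is VNP-complete.

Part 2 shows that changing the determinant's weight on the cycles of any one length $i\ge2$ makes it VNP-complete.

## 6 Conclusion and Perspectives

The algorithm of Theorem 1 enumerates a few cycles, computes a determinant on the remaining vertices, and sorts the terms by their number of fixed points. Under the matching hypothesis, no class function whose cycle degree tends to infinity admits a polynomial-size circuit by any other method. The step from VP to VNP occurs as the weight becomes sensitive to splitting cycles. We do not, of course, separate these two classes.

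The assumption on the characteristic is needed. In characteristic two, the indicator of the fixed-point-free involutions gives a Pfaffian, which is in VP. By (1), its cycle degree is linear in $n$ for even $n$. We do not know the full list of easy class functions in that characteristic.

Our gadgets use directed edges and negative weights, so the classification remains open for symmetric matrices and for $0/1$ matrices. We have also not determined the best possible exponent in place of $1/6$.

## References

- [BB03] J.-L. Brylinski and R. Brylinski. Complexity and completeness of immanants. arXiv:cs/0301024, 2003.
- [BE19] M. Bläser and C. Engels. Parameterized Valiant's classes. IPEC 2019.
- [Bur00] P. Bürgisser. *Completeness and Reduction in Algebraic Complexity Theory*. Springer, 2000.
- [CDM17] R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.
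- [Cur21] R. Curticapean. A full complexity dichotomy for immanant families. STOC 2021.
- [DPS26] A. Dawar, B. Pago and T. Seppelt. Symmetric algebraic circuits and homomorphism polynomials. ITCS 2026.
- [dRA13] N. de Rugy-Altherre. Determinant versus Permanent: salvation via generalization? CiE 2013; arXiv:1309.2156.
- [DWG26] X. Dong, T. Wu and X. Gao. Solution to an open problem on the computational complexity of immanant. arXiv:2608.24045, 2026.
- [Har85] W. Hartmann. On the complexity of immanants. *Linear and Multilinear Algebra* 18, 1985.
- [LST21] N. Limaye, S. Srinivasan and S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. FOCS 2021.
- [Mac95] I. G. Macdonald. *Symmetric Functions and Hall Polynomials*, second edition. Oxford University Press, 1995.
- [MM13] S. Mertens and C. Moore. The complexity of the fermionant and immanants of constant width. *Theory of Computing* 9, 2013.
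- [Val79a] L. G. Valiant. Completeness classes in algebra. STOC 1979.
- [Val79b] L. G. Valiant. The complexity of computing the permanent. *Theoretical Computer Science* 8, 1979.

## A Appendix: The two cells

**The cell on three vertices.** The vertices are $1,2,3$, read modulo 3. Each edge $i\to i+1$ has weight $1$, and each edge $i+1\to i$ has weight $-1$. The only cycle covers are the two triangles, with weights $1$ and $-1$. So $Z(H)=0$.

A path with one vertex leaves a 2-cycle of weight $-1$. A path with two vertices leaves a vertex that cannot be covered. A path with three vertices has weight $1$. Hence
$$\Pi(i,i)=p_2\theta,\qquad\Pi(i,j)=\theta^3\quad(i\neq j).$$
Take $o_1=1$, $o_2=2$, $\beta^1=(1,0,-1)$ and $\beta^2=(0,1,-1)$. Then (3) holds with $S=p_2\theta-\theta^3$, and
$$S^{(b-1)}=-p_2p_b+p_{b+2}=-q_{2,b}.$$

**The cell on five vertices.** The vertices are $y_1,y_2,w,z_1,z_2$. Join $\{y_1,y_2\}$ to $\{w,z_1,z_2\}$, join $w$ to $\{z_1,z_2\}$, and join $\{z_1,z_2\}$ to $\{y_1,y_2\}$. The edge $z_2\to y_2$ has weight $-1$, and all other edges have weight $1$.

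A cycle cover matches $\{z_1,z_2\}$ with $\{y_1,y_2\}$. The two possible matchings have opposite weights, and exchanging $y_1$ with $y_2$ turns one into the other while preserving cycle lengths. So $Z(H)=0$.

Write $i'=3-i$ and $j'=3-j$. Every term of $\Pi(y_i,z_j)$ uses the edge $z_{j'}\to y_{i'}$, and there are four ways to complete it:

| Path | Remaining cycle | Contribution |
|---|---|---|
| $y_i\,z_j$ | $y_{i'}\,w\,z_{j'}$ | $-p_3\theta^2$ |
| $y_i\,w\,z_j$ | $y_{i'}\,z_{j'}$ | $-p_2\theta^3$ |
| $y_i\,z_{j'}\,y_{i'}\,w\,z_j$ | none | $\theta^5$ |
| $y_i\,w\,z_{j'}\,y_{i'}\,z_j$ | none | $\theta^5$ |

With $S_0=2\theta^5-p_3\theta^2-p_2\theta^3$, we obtain
$$\big(\Pi(y_i,z_j)\big)_{i,j}=S_0\begin{pmatrix}-1&1\\1&1\end{pmatrix}.$$
Take $o_j=z_j$. Take $\beta^1=(-1,1)$ and $\beta^2=(1,1)$ on $(y_1,y_2)$, and zero elsewhere. Then (3) holds with $S=2S_0$, and
$$S^{(1)}=2(p_3^2+p_2p_4-2p_6)=2(q_{3,3}+q_{2,4}).$$

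## B Appendix: Constant depth, proof of Theorem 3

If the constant $s$ exists, then $\mathrm{imm}_{f_n}$ has $O(n^s)$ monomials and hence a small circuit of depth two.

For the converse, let $\mathrm{IMM}_{M,k}$ be the $(1,1)$ entry of a product $X_1\cdots X_k$ of generic $M\times M$ matrices. We use the following theorem of [LST21]. In characteristic zero, for each depth there is an $\eta>0$ such that circuits of that depth for $\mathrm{IMM}_{M,k}$ have size at least $M^{k^\eta}$, whenever $k$ is sufficiently large and $k\le(\log M)/100$.

Suppose that $(\mathrm{imm}_{f_n})$ has circuits of constant depth and size $O(n^a)$, and that no constant $s$ exists. Fix $k\ge2$ and put $d=432k^3$. There are arbitrarily large $n$ for which $f=f_n$ has $\varphi_m\neq0$ for some $m>2d$. For such an $n$, put $N=\lfloor n^{1/c}\rfloor$ and $M=\lfloor N/(2k)\rfloor$. We reduce $\mathrm{IMM}_{M,k}$ to $\mathrm{imm}_f$ in two cases.

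*Case 1: $d(f)\ge d$.* Theorem 2 gives $\mathrm{Match}_{N,k}$. We pass from matchings to paths by cancellation, in the manner of [CDM17].

Take an undirected bipartite graph with layers $0,\dots,k$. Each end layer has the single vertex $(1,+1)$. Each inner layer has the vertices $(v,\epsilon)$ with $v\in[M]$ and $\epsilon=\pm1$. Give the edge between $(v,\epsilon)$ in layer $j-1$ and $(w,\epsilon')$ in layer $j$ the weight $\epsilon\epsilon'(X_j)_{v,w}$. This graph fits in $K_{N,N}$.

Inclusion–exclusion over $2^k$ substitutions isolates the $k$-matchings with one edge between each pair of consecutive layers. Such a matching meets each inner layer in two distinct vertices $(v,\epsilon)$ and $(v',\epsilon')$. Summing over the two signs gives $0$ if $v\ne v'$, and $-2$ if $v=v'$. The result is $(-2)^{k-1}\mathrm{IMM}_{M,k}$.

*Case 2: $d(f)<d$.* Write $\varphi_m$ as the restriction of $\Phi=\sum_{|\sigma|\le d}a_\sigma B_\sigma$. Choose $\tau$ minimal under inclusion with $a_\tau\ne0$. By (B1) and (B2), $\Phi(p_\tau p_h)=a_\tau$ for every $h>d$.

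Take a directed cycle of length $h$, and replace each of $k-1$ consecutive vertices by a layer of $M$ optional vertices. Weight the $k$ groups of edges through these layers by the first row of $X_1$, the matrices $X_2,\dots,X_{k-1}$, and the first column of $X_k$. Add disjoint cycles with lengths $\tau$. Then
$$Z^O=\pm p_\tau p_h\,\mathrm{IMM}_{M,k}.$$
If $m\le n/2$, take $h=m-|\tau|$ and use Lemma 5(1). Otherwise take $h=d+1$ and use Lemma 5(2). The size conditions hold for large $n$.

In both cases, interpolation in $\lambda$ expresses $\mathrm{IMM}_{M,k}$ as a linear combination of at most $2^k(n+1)$ evaluations of $\mathrm{imm}_f$ at constants and signed variables. This gives circuits of size $O_k(M^{c(a+2)})$ whose depth does not depend on $k$ or $M$. Choosing $k$ with $k^\eta>c(a+2)$, and then $n$ large, contradicts the lower bound. ∎
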